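\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The reduction theorem for Gelfand-Tsetlin modules]
{A short proof of the reduction theorem for Gelfand-Tsetlin modules over $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Futorny, Serganova and Zhang that reduces
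Gelfand-Tsetlin modules over $\gl(m|n)$ to those over its even part. The main step is one
finiteness lemma, obtained by giving the odd generators a smaller degree than the even ones.
The proof assumes only the PBW theorem, classical invariant theory and the Gelfand-Tsetlin
formulas for the Lie algebra $\gl(p)$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Let $\g=\gl(m|n)$, with matrix units $E_{ij}$ and the usual grading
$\g=\g_{-1}\oplus\g_0\oplus\g_1$. Here $\g_0=\gl(m)\oplus\gl(n)$ is the even part, and $\g_1$ is
spanned by the $E_{ij}$ with $i\le m<j$. For $I\subset\{1,\dots,m+n\}$ let $\g(I)$ be the span of
the $E_{ij}$ with $i,j\in I$, and let $\g_0(I)$ be its even part. Write $Z(I)$ and $Z_0(I)$ for
the centers of $U(\g(I))$ and $U(\g_0(I))$.

A chain of subsets
$$\emptyset=I_0\subset I_1\subset\dots\subset I_{m+n},\qquad |I_k|=k,$$
gives a \emph{complete flag} of subalgebras $\g(I_k)$, as in \cite[Section 3]{FSZ}. The associated
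\emph{Gelfand-Tsetlin subalgebras} are the commutative algebras
$$\Gamma=Z(I_1)\cdots Z(I_{m+n})\subset U(\g),\qquad
\Gamma_0=Z_0(I_1)\cdots Z_0(I_{m+n})\subset U(\g_0).$$
For a character $\chi$ of either algebra, let $M(\chi)$ be the corresponding generalized
eigenspace of a module $M$. A \emph{Gelfand-Tsetlin module} over $\g$ (respectively, $\g_0$) is a
finitely generated module which is the sum of its generalized eigenspaces for $\Gamma$
(respectively, $\Gamma_0$).

Let $\phi$ be the projection of $U(\g)$ onto $U(\g_0)$ along $\g_{-1}U(\g)+U(\g)\g_1$. The
\emph{Kac module} of a $\g_0$-module $N$ is $K(N)=U(\g)\otimes_{U(\g_0\oplus\g_1)}N$, where $\g_1$
acts on $N$ by zero. Our purpose is to give a simpler proof of the main theorem of Futorny,
Serganova and Zhang.

\begin{theorem}[{\cite[Theorem 1.1]{FSZ}}]\label{main}
For every complete flag we have $\phi(\Gamma)=\Gamma_0$, and the following hold.
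\begin{itemize}
\item[(i)] On any $\g$-module, $\Gamma$ acts locally finitely exactly when $\Gamma_0$ does.
\item[(ii)] Every irreducible Gelfand-Tsetlin $\g$-module is the unique irreducible quotient of
$K(N)$ for an irreducible Gelfand-Tsetlin $\g_0$-module $N$.
\item[(iii)] Given a character $\chi_0$ of $\Gamma_0$, the irreducible Gelfand-Tsetlin
$\g$-modules $M$ with $M(\chi_0)\ne0$ fall into finitely many isomorphism classes.
\item[(iv)] Two Gelfand-Tsetlin subalgebras of $U(\g)$ with the same image under $\phi$ define the
same category of Gelfand-Tsetlin modules.
\item[(v)] For every typical central character $\xi$ of $\g$ there is a central character $\xi_0$
of $\g_0$ such that $K$ is an equivalence from the Gelfand-Tsetlin $\g_0$-modules with central
character $\xi_0$ to the Gelfand-Tsetlin $\g$-modules with central character $\xi$.
\end{itemize}
\end{theorem}

The proof in \cite{FSZ} filters a module by quotients of Kac modules, and it relies on four
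earlier results. These are the description of the center by the quantum Berezinian \cite{N}, the
theorem of Kostant and Bernstein--Gelfand on tensoring with finite dimensional modules
\cite{Ko,BG}, Ovsienko's finiteness theorem \cite{O}, and the equivalence of Penkov and Serganova
\cite{PS,G3}. We assume none of them.

The filtration of modules and the first two results are replaced by Lemma~\ref{key}. It says that
the centralizer of $\g_0$ in $U(\g)$ is finite over the center of $U(\g_0)$, and also over the
algebra generated by the Gelfand invariants of $\g$ and those of either one of $\gl(m)$, $\gl(n)$.
The reason is that, for a suitable choice of degrees, the leading terms of the Gelfand invariants
involve no odd variables. The lemma gives (i) and (iv) one vector at a time, and it also reduces
(iii) to $\g_0$. The last two results are proved below in the form we need. A reader who grants
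them, as \cite{FSZ} does, can skip Section~\ref{sec-even} and all but the last paragraph of the
proof in Section~\ref{sec-typical}.

Lemma~\ref{key} and its use in Section~\ref{sec-super} appear to be new. Passing to symbols and
applying Hilbert's theorem is a standard device, and the idea of pairing the center of $U(\g)$ with
that of one even block comes from the proof of $\phi(\Gamma)=\Gamma_0$ in \cite{FSZ}. The other
arguments are short versions of known ones. Section~\ref{sec-even} combines the polynomial
representation of Early, Mazorchuk and Vishnyakova \cite{EMV}, a determinant argument of Hartwig
\cite{H}, and the reduction of supports of Futorny and Ovsienko \cite{FO}. Part (ii) is the usual
grading argument, cf.\ \cite{K1,CM}. The element $\Omega$ of Section~\ref{sec-typical} and its
eigenvalues go back to Kac \cite{K2}, see also \cite{CM}; Zhao \cite{Z} and Shibata \cite{Sh} use
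it for finite dimensional analogues of (v). Lemma~\ref{omega}(b) is a part of the known
description of the center \cite{Se}, and we prove it by Gorelik's method of producing invariants
with products of odd root vectors \cite{G1,G2}. The tableau constructions in the second half of
\cite{FSZ} (Theorem 1.2 there) are independent of Theorem~\ref{main} and are not treated here.

\section{Preliminaries}

\subsection{The Lie superalgebra $\gl(m|n)$}
Modules over both $\g$ and $\g_0$ are $\Z_2$-graded, and vectors are taken homogeneous when this
matters. The proofs apply equally to ungraded modules.

Put $U=U(\g)$ and $U_0=U(\g_0)$, with centers $Z$ and $Z_0$. Let $\La_\pm=U(\g_{\pm1})$; these are
exterior algebras, with homogeneous components $\La_\pm^k$. By the PBW theorem
$U=\La_-\otimes U_0\otimes\La_+$ and $K(N)=\La_-\otimes N$. For a $\g$-module $M$ let
$R(M)=M^{\g_1}$, a $\g_0$-module. Applying to $v$ a longest monomial of $\La_+$ which does not
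kill it, we see that
\begin{equation}\label{socle}
\La_+v\cap R(M)\neq0\qquad\text{for all } 0\neq v\in M.
\end{equation}

The grading of $\g$ is given by $\ad d$, where $d=E_{11}+\dots+E_{mm}$. A PBW monomial in the
centralizer $U^d$ has equally many factors from $\g_{-1}$ and from $\g_1$. So
$U^d\cap\ker\phi=U^d\cap U\g_1=U^d\cap\g_{-1}U$. Hence $\phi$ is an algebra homomorphism on $U^d$,
and
\begin{equation}\label{hc}
uv=\phi(u)v\qquad\text{for } u\in U^d,\ v\in R(M).
\end{equation}
Note also that $\phi$ commutes with $\ad\g_0$.

Let $\bar i=0$ for $i\le m$ and $\bar i=1$ for $i>m$. Fix $I$, let all indices run over $I$, and
define $E^{(1)}_{ij}=E_{ij}$ and $E^{(r+1)}_{ij}=\sum_k(-1)^{\bar k}E_{ik}E^{(r)}_{kj}$. Induction
on $r$ gives
$$[E_{ab},E^{(r)}_{ij}]=\delta_{bi}E^{(r)}_{aj}
-(-1)^{(\bar a+\bar b)(\bar i+\bar j)}\delta_{aj}E^{(r)}_{ib}.$$
Therefore $Z(I)$ contains the well-known \emph{Gelfand invariants}
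\begin{equation}\label{gelfand}
c_r(I)=\sum_{i}E^{(r)}_{ii}
=\sum_{i_1,\dots,i_r\in I}(-1)^{\bar i_2+\dots+\bar i_r}E_{i_1i_2}E_{i_2i_3}\cdots E_{i_ri_1}.
\end{equation}
Every $E_{ii}$ lies in $\Gamma_0$, being of the form $c_1(I_k)-c_1(I_{k-1})$.

\subsection{Invariants and finite vectors}\label{sec-finite}
We use two classical facts. First, $S(\gl(p))^{\gl(p)}$ is generated by the traces of the first
$p$ powers of the matrix $(E_{ij})$. The second is Hilbert's theorem: if $\mathfrak k$ is a
reductive Lie algebra and $V$ is a finite dimensional semisimple $\mathfrak k$-module, then
$(S(\mathfrak k)\otimes V)^{\mathfrak k}$ is a finitely generated
$S(\mathfrak k)^{\mathfrak k}$-module. (Finitely many invariants generate the same
$S(\mathfrak k)$-submodule as all of them. Write any invariant in terms of these, and project the
coefficients onto $S(\mathfrak k)^{\mathfrak k}$.)

Call a vector $v$ in a module over an algebra $A$ \emph{$A$-finite} if $\dim Av<\infty$. Suppose
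that $A$ is commutative and generated by subalgebras $A_1,\dots,A_s$. Then $v$ is $A$-finite if and
only if it is $A_i$-finite for every $i$, since $A/\Ann_Av$ is a quotient of
$\bigotimes_iA_i/\Ann_{A_i}v$. We use this without further comment.

\section{Gelfand-Tsetlin subalgebras}

Put $I^+=\{i\in I\mid i\le m\}$ and $I^-=I\setminus I^+$, so that $Z_0(I)=Z(I^+)Z(I^-)$. Consider
the commutative algebras
$$B^\pm(I)=Z(I^\pm)\,[c_1(I),\dots,c_{|I|}(I)].$$
Let $C(I)$ be the centralizer of $\g_0(I)$ in $U(\g(I))$. It contains $Z(I)$, $Z_0(I)$ and
$B^\pm(I)$. Since $C(I)\subset U^d$, the map $\phi$ restricts to a homomorphism $C(I)\to Z_0(I)$.

\begin{lemma}\label{key}
Let $B$ be one of $Z_0(I)$, $B^+(I)$, $B^-(I)$. Then $C(I)$ is a finitely generated right
$B$-module, and $\phi(B)=Z_0(I)$.
\end{lemma}

\begin{proof}
Write $\mathfrak k=\g_0(I)$. Filter $U(\g(I))$ by giving the even $E_{ij}$ degree $3$ and the odd
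ones degree $2$. A bracket of two generators has degree at most $3$, while their degrees add up to
at least $4$. So by the PBW theorem the associated graded algebra is $S(\mathfrak k)\otimes V$,
where $V$ is the exterior algebra of the odd part of $\g(I)$. The terms of the filtration are
finite dimensional semisimple $\mathfrak k$-modules. Hence
$$\gr C(I)=(S(\mathfrak k)\otimes V)^{\mathfrak k},\qquad
\gr Z_0(I)=S(\mathfrak k)^{\mathfrak k}.$$
The last algebra is generated by the traces of powers $p_r^\pm$, $r\le|I|$, which are the symbols
of $c_r(I^\pm)$. A monomial in \eqref{gelfand} has the top degree $3r$ only when its indices all
lie in $I^+$ or all lie in $I^-$. Thus the symbol of $c_r(I)$ is $p_r^++p_r^-$, and in all three
cases
$$\gr B\supset S(\mathfrak k)^{\mathfrak k}.$$

By Hilbert's theorem, $\gr C(I)$ has finitely many homogeneous generators as a $\gr B$-module. By
induction on the degree, their lifts generate $C(I)$ as a right $B$-module.

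Finally, for $0\ne z\in Z_0(I)$ choose $b\in B$ with the same symbol. The map $\phi$ only deletes
PBW monomials, so $z-\phi(b)=\phi(z-b)$ is an element of $Z_0(I)$ of smaller degree than $z$. By
induction, $z\in\phi(B)$.
\end{proof}

\begin{corollary}\label{four}
If a vector $v$ in a $\g$-module is finite for one of the algebras $Z_0(I)$, $B^+(I)$, $B^-(I)$,
$C(I)$, then it is finite for all four.
\end{corollary}

\begin{proof}
If $C(I)=u_1B+\dots+u_sB$, then $Bv\subset C(I)v=u_1Bv+\dots+u_sBv$.
\end{proof}

Each step of the flag adds a single index. So for each $k\ge1$ there is a sign for which
$I_k^\pm=I_{k-1}^\pm$. With this sign put $B_k=B^\pm(I_k)$. Then
\begin{equation}\label{step}
B_k\subset Z_0(I_{k-1})\,[c_1(I_k),\dots,c_k(I_k)].
\end{equation}

\begin{corollary}\label{image}
We have $\phi(\Gamma)=\Gamma_0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{key} and \eqref{step},
$\phi(Z(I_k))\subset Z_0(I_k)=\phi(B_k)\subset Z_0(I_{k-1})\,\phi(Z(I_k))$. Now use induction
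on $k$.
\end{proof}

\section{Gelfand-Tsetlin modules}

\subsection{Modules over $\g_0$}\label{sec-even}
We use the Gelfand-Tsetlin formulas in the following form, see \cite[Section 4]{Ma} and
\cite[Section 2 and Proposition 1]{EMV}. Take variables $t_{ki}$, $1\le i\le k\le p$, and let
$\tau_{ki}$ be the shift $t_{ki}\mapsto t_{ki}+1$. Then $U(\gl(p))$ is isomorphic to the algebra
of operators on rational functions generated by
$$\sum_{i=1}^k\frac{\prod_j(t_{ki}-t_{k\pm1,j})}{\prod_{j\ne i}(t_{ki}-t_{kj})}\,
\tau_{ki}^{\pm1},\qquad 1\le k<p,$$
and by the multiplications by polynomials symmetric in each row $t_{k1},\dots,t_{kk}$. The
Gelfand-Tsetlin subalgebra corresponds to these multiplications. All the operators preserve the
space of such polynomials, because an alternating polynomial is divisible by the Vandermonde
determinant.

After renumbering the indices of each parity, $\Gamma_0$ is the tensor product of the standard
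Gelfand-Tsetlin subalgebras for $\gl(m)$ and $\gl(n)$. So we may regard the elements of $U_0$ as
difference operators
$$u=\sum_{\mu\in\Z^D}u_\mu\tau^\mu,\qquad u_\mu\in\C(t),\qquad(\tau^\mu f)(t)=f(t+\mu),$$
in variables $t=(t_1,\dots,t_D)$. Here $\Gamma_0=\C[t]^W$ for a group $W$ of permutations of the
variables, and every $u\in U_0$ maps $\C[t]^W$ to itself. The \emph{support} of $u$ is the finite
set of $\mu$ with $u_\mu\ne0$.

\begin{proposition}[Ovsienko]\label{even}
Let $\theta$ be a character of $\Gamma_0$. Up to isomorphism, only finitely many irreducible
$\g_0$-modules contain a $\Gamma_0$-eigenvector with character $\theta$.
\end{proposition}

\begin{proof}
We may ignore parity, which only doubles the count. The anti-automorphism of $U_0$ given by
$x\mapsto-x$ on $\g_0$ preserves $\Gamma_0$, so it suffices to treat right modules. Write $\theta$
as evaluation at a point $a\in\C^D$. Let $U_S$ be the left $\Gamma_0$-module of those $u\in U_0$
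whose support lies in the finite set $S=\Z^D\cap(Wa-Wa)$.

Put $q=\sum t_i^2\in\Gamma_0$. For $u\in U_S$ we have $u(q^k)=\sum_{\mu\in S}u_\mu\,q(t+\mu)^k$,
and the polynomials $q(t+\mu)$ are pairwise distinct. By the Vandermonde determinant, the
$\Gamma_0$-linear map $u\mapsto(u(q^k))_{0\le k<|S|}$ embeds $U_S$ in $\Gamma_0^{|S|}$. Since
$\Gamma_0$ is Noetherian, $U_S$ has a finite number $e$ of generators.

Suppose that $v$ and $vu$ are $\theta$-eigenvectors in a right module, where $u\in U_0$. We claim
that $vu\in vU_S$. Let $\mu\notin S$ be in the support of $u$. Choose a linear form $\ell$ which
vanishes at none of the nonzero vectors $wa-w'a-\mu$, where $w,w'\in W$. The polynomial
$$f(t,s)=\prod_{w,w'\in W}\ell(ws-w't-\mu)$$
is $W\times W$-invariant, so $f(t,s)=\sum_j\gamma_j(t)\gamma'_j(s)$ with
$\gamma_j,\gamma_j'\in\Gamma_0$. Rescale it so that $f(a,a)=1$, and put
$$u'=\sum_j\gamma_ju\gamma_j'=\sum_\nu f(t,t+\nu)\,u_\nu\tau^\nu.$$
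Then $vu'=vu$. As $f(t,t+\mu)=0$, the support of $u'$ is contained in that of $u$ and omits $\mu$.
Repeating this proves the claim.

Now let $N_1,\dots,N_r$ be pairwise non-isomorphic irreducible modules with $\theta$-eigenvectors
$v_1,\dots,v_r$. Their direct sum is generated by $v=v_1+\dots+v_r$. By the claim every $v_i$ lies
in $vU_S$, a space of dimension at most $e$. Hence $r\le e$.
\end{proof}

\subsection{Modules over $\g$}\label{sec-super}

\begin{theorem}\label{finite}
For a vector $v$ in a $\g$-module the following are equivalent:
\begin{itemize}
\item[(a)] $v$ is $\Gamma$-finite;
\item[(b)] $v$ is $\C[\gamma]$-finite for every $\gamma\in\Gamma$;
\item[(c)] $v$ is $\Gamma_0$-finite.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b). If $v$ is $Z_0(I_{k-1})$-finite, then it is $B_k$-finite by
\eqref{step}, and so $Z_0(I_k)$-finite by Corollary~\ref{four}. Since $Z_0(I_0)=\C$, induction
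gives (c). Assume (c). By Corollary~\ref{four}, $v$ is finite for $C(I_k)\supset Z(I_k)$ for every
$k$. This gives (a).
\end{proof}

Part (i) of Theorem~\ref{main} follows. Every sum of generalized eigenvectors of $\Gamma$ satisfies
(b), and every vector satisfying (a) is such a sum. Hence the Gelfand-Tsetlin $\g$-modules are
exactly the finitely generated $\g$-modules on which $\Gamma_0=\phi(\Gamma)$ acts locally finitely.
This proves part (iv).

A second application of Corollary~\ref{four} takes the place of Kostant's theorem.

\begin{proposition}\label{odd}
In any $\g$-module, the space of $\Gamma_0$-finite vectors is stable under $\La_+$ and $\La_-$.
\end{proposition}

\begin{proof}
Let $v$ be $\Gamma_0$-finite, let $x=E_{ij}$ be odd, and let $J$ be one of the sets $I_k^\pm$. We
must show that $xv$ is $Z(J)$-finite. If $i,j\notin J$, then $x$ commutes with $Z(J)$ and we are
done. Otherwise $J$ contains exactly one of $i,j$. Call the other one $l$ and put $I=J\cup\{l\}$.
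Then
$$Z_0(I)=Z(J)[E_{ll}]\subset\Gamma_0,$$
and $B=\C[E_{ll},c_1(I),\dots,c_{|I|}(I)]$ is one of the algebras $B^\pm(I)$. By
Corollary~\ref{four}, $v$ is $B$-finite. Since $x$ commutes with the $c_r(I)$ and
$[E_{ll},x]=\pm x$, we have $Bx=xB$. So $xv$ is $B$-finite, and by the same corollary it is
$Z_0(I)$-finite.
\end{proof}

\section{Classification of Gelfand-Tsetlin modules}

\subsection{Reduction to the even part}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $M$ be an irreducible Gelfand-Tsetlin $\g$-module and put $N=R(M)$. Then $N$ is nonzero by
\eqref{socle}, and locally finite over $\Gamma_0$ by Theorem~\ref{finite}. In particular
$d\in\Gamma_0$ has an eigenvector in $N$. Let $v$ be any such eigenvector, with eigenvalue $c$.
Then $M=\La_-U_0v$, and $d$ acts on $\La_-^kU_0v$ by $c-k$. So $d$ is diagonalizable on $M$, its
eigenvalue of largest real part is $c$, and the corresponding eigenspace is $U_0v\subset N$. Thus
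$c$ does not depend on $v$. Consequently $d$ acts on $N$ by $c$, and $N=U_0v$ for every nonzero
$v\in N$. So $N$ is an irreducible Gelfand-Tsetlin $\g_0$-module, and $K(N)$ maps onto $M$.

The spaces $\La_-^k\otimes N$ are the eigenspaces of $d$ on $K(N)$. A proper submodule meets the
irreducible generating subspace $1\otimes N$ in zero, so it lies in
$\bigoplus_{k>0}\La_-^k\otimes N$. Hence $K(N)$ has a unique maximal submodule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $v_0$ be the image of $1$ in the $\g$-module $P=U/U\ker\chi_0$. By Proposition~\ref{odd}, the
$\Gamma_0$-module $F=\Gamma_0\La_+v_0$ is finite dimensional. Let $\Theta$ be the finite set of
characters of its composition factors.

Let $M$ be an irreducible Gelfand-Tsetlin module with $M(\chi_0)\ne0$. By local finiteness $M$
contains a $\chi_0$-eigenvector $v$, so there is a $U$-linear map $P\to M$ with $v_0\mapsto v$. By
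\eqref{socle}, the image of $F$ meets $R(M)$ in a nonzero $\Gamma_0$-submodule. Hence the
irreducible $\g_0$-module $R(M)$ contains an eigenvector with character in $\Theta$.
Proposition~\ref{even} leaves finitely many possibilities for $R(M)$, and $R(M)$ determines $M$ by
the proof of (ii).
\end{proof}

\subsection{Equivalence for typical central characters}\label{sec-typical}
We use the upper triangular Borel subalgebra. A weight $\la=(\la_1,\dots,\la_{m+n})$ is
\emph{typical} if the number
$$\omega(\la)=\prod_{i\le m,\ j\le n}(\la+\rho,\varepsilon_i-\delta_j)
=\prod_{i\le m,\ j\le n}(\la_i+\la_{m+j}+m+1-i-j)$$
is nonzero. A central character is typical if it belongs to a Verma module with typical highest
weight. We assume $mn>0$, as otherwise (v) is trivial.

Put $x_k=E_{i,m+j}$ and $y_k=E_{m+j,i}$, where $k=mj-i+1$ runs from $1$ to $mn$, and set
$$X=x_1\cdots x_{mn},\qquad Y=y_{mn}\cdots y_1,\qquad\Omega=\phi(XY).$$
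The lines $\C X$ and $\C Y$ are the top components of $\La_+$ and $\La_-$, and $\ad\g_0$ acts on
them by opposite characters. So $XY$ commutes with $\g_0$, and $\Omega\in Z_0$.

\begin{lemma}\label{omega}
\begin{itemize}
\item[(a)] If $v$ is the highest vector of the Verma $\g$-module of highest weight $\la$, then
$\Omega v=\omega(\la)v$.
\item[(b)] We have $\Omega Z_0\subset\phi(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $v_0=v$ and $v_k=y_kv_{k-1}$. We claim that $x_kv_{k-1}=0$, which is clear for $k=1$. The
matrix $h=\diag(0,-1,\dots,1-m;\,-m,-2m,\dots,-nm)$ has decreasing entries, and $[h,x_k]=kx_k$,
$[h,y_k]=-ky_k$. For $k\ge2$ the vector $x_kv_{k-1}$ lies in $\La_-^{k-2}U_0v$, where the
eigenvalues of $\la(h)-h$ are at least $1+\dots+(k-2)$. But $\la(h)-h$ acts on this vector by the
smaller number $1+\dots+(k-1)-k$. This proves the claim.

Let $x_k=E_{i,m+j}$. Among $y_1,\dots,y_{k-1}$, exactly $j-1$ lie in column $i$ and exactly $m-i$
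lie in row $m+j$. Hence
$$x_kv_k=(E_{ii}+E_{m+j,m+j})v_{k-1}=\bigl(\la_i-(j-1)+\la_{m+j}+(m-i)\bigr)v_{k-1}.$$
Multiplying these scalars gives $\Omega v=XYv=\omega(\la)v$.

(b) Let $0\ne z\in Z_0$. Under the adjoint action, $\g_0$ acts on $Yz$ as it does on $Y$. Also
$\g_{-1}$ kills $Yz$, since $\g_{-1}Y=0$ and $YU_0\g_{-1}=Y\g_{-1}U_0=0$. Consider the induced
module $Q=U\otimes_{U(\g_{-1}\oplus\g_0)}\C Yz$ with generator $w=1\otimes Yz$. It is free over
$\La_+$ with basis $w$, so $R(Q)=\C Xw$, and $\g_0$ kills $Xw$. For $x\in\g_1$ and $y\in\g_{-1}$
we get
$$x\,yXw=[x,y]Xw-y\,xXw=0.$$
Thus $yXw\in\C Xw$, and comparing eigenvalues of $d$ gives $yXw=0$. So $Xw$ is $\g$-invariant. Its
image $c=\ad x_1\cdots\ad x_{mn}(Yz)$ under the natural map from $Q$ to the adjoint module $U$
therefore lies in $Z$. Since $c\equiv XYz$ modulo $U\g_1$, we have $\phi(c)=\Omega z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(v)]
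Let $\xi$ and $\xi_0$ be the characters by which $Z$ and $Z_0$ act on a highest vector of typical
weight $\la$. Then $\xi=\xi_0\circ\phi$ and $\xi_0(\Omega)=\omega(\la)\neq0$. For
$z\in\ker\xi_0$, both $\Omega z$ and $\Omega-\omega(\la)$ lie in $\phi(\ker\xi)$ by
Lemma~\ref{omega}(b), and
$$\omega(\la)z=\Omega z-(\Omega-\omega(\la))z.$$
So $\phi(\ker\xi)$ generates the ideal $\ker\xi_0$. By \eqref{hc}, $R$ takes $\g$-modules with
central character $\xi$ to $\g_0$-modules with central character $\xi_0$, and $K$ takes the latter
to the former. Let $M$ and $N$ be modules in these two categories. We show that the natural maps
$N\to RK(N)$ and $KR(M)\to M$ are isomorphisms, using that $\Omega$ is invertible on every module
with central character $\xi_0$.

The space $RK(N)$ is graded by the degree in $\La_-$ and contains $1\otimes N$. Suppose it contains
a nonzero vector $v$ of degree $k>0$. Then $Uv=\La_-U_0v$ lies in degrees at least $k$. However, a
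suitable monomial of $\La_-$ takes $v$ to a nonzero vector $Y\otimes v'$, and
$XY\otimes v'=1\otimes\Omega v'$ is nonzero of degree $0$. This contradiction shows that
$RK(N)=1\otimes N$.

In particular the kernel of $KR(M)\to M$ has no nonzero $\g_1$-invariants, so it is zero by
\eqref{socle}. Let $M'$ be the cokernel, let $\bar v\in R(M')$, and lift $\bar v$ to $v\in M$.
Since $\g_1X=0$, we have $XYv\in R(M)$. Hence $\Omega\bar v=XY\bar v=0$, and so $\bar v=0$. Thus
$M'=0$, again by \eqref{socle}.

It remains to restrict this equivalence. By Proposition~\ref{odd}, $K(N)=\La_-(1\otimes N)$ is
locally finite over $\Gamma_0$ if and only if $N$ is. Also $K(N)$ is finitely generated if and only
if $N$ is, because any finite subset of $K(N)$ lies in $K(N')$ for a finitely generated submodule
$N'\subset N$. By Theorem~\ref{finite}, $K(N)$ is therefore a Gelfand-Tsetlin module if and only if
$N$ is one.
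\end{proof}

\begin{remark}
The same proof gives (v) for generalized central characters, that is, when $\ker\xi$ and
$\ker\xi_0$ are only required to act nilpotently or locally nilpotently.
\end{remark}

\begin{thebibliography}{EMV}

\bibitem[BG]{BG} J.~Bernstein and S.~Gelfand, \emph{Tensor products of finite and infinite
dimensional representations of semisimple Lie algebras}, Compositio Math. \textbf{41} (1980),
245--285.

\bibitem[CM]{CM} C.-W.~Chen and V.~Mazorchuk, \emph{Simple supermodules over Lie superalgebras},
Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:1801.00654.

\bibitem[EMV]{EMV} N.~Early, V.~Mazorchuk and E.~Vishnyakova, \emph{Canonical Gelfand-Zeitlin
modules over orthogonal Gelfand-Zeitlin algebras}, Int. Math. Res. Not. (2020); arXiv:1709.01553.

\bibitem[FO]{FO} V.~Futorny and S.~Ovsienko, \emph{Fibers of characters in Gelfand-Tsetlin
categories}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4173--4208.

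\bibitem[FSZ]{FSZ} V.~Futorny, V.~Serganova and J.~Zhang, \emph{Gelfand-Tsetlin modules for
$\mathfrak{gl}(m|n)$}, arXiv:2001.06112.

\bibitem[G1]{G1} M.~Gorelik, \emph{On the ghost centre of Lie superalgebras}, Ann. Inst. Fourier
\textbf{50} (2000); arXiv:math/9910114.

\bibitem[G2]{G2} M.~Gorelik, \emph{Annihilation theorem and separation theorem for basic classical
Lie superalgebras}, J. Amer. Math. Soc. \textbf{15} (2002); arXiv:math/0008143.

\bibitem[G3]{G3} M.~Gorelik, \emph{Strongly typical representations of the basic classical Lie
superalgebras}, J. Amer. Math. Soc. \textbf{15} (2002); arXiv:math/0009186.

\bibitem[H]{H} J.~T.~Hartwig, \emph{Principal Galois orders and Gelfand-Zeitlin modules}, Adv.
Math. \textbf{359} (2020); arXiv:1710.04186.

\bibitem[K1]{K1} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem[K2]{K2} V.~G.~Kac, \emph{Representations of classical Lie superalgebras}, Lecture Notes in
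Math. \textbf{676}, Springer, 1978, 597--626.

\bibitem[Ko]{Ko} B.~Kostant, \emph{On the tensor product of a finite and an infinite dimensional
representation}, J. Funct. Anal. \textbf{20} (1975), 257--285.

\bibitem[Ma]{Ma} V.~Mazorchuk, \emph{Orthogonal Gelfand-Zetlin algebras, I}, Beitr\"age Algebra
Geom. \textbf{40} (1999), 399--415.

\bibitem[N]{N} M.~Nazarov, \emph{Quantum Berezinian and the classical Capelli identity}, Lett.
Math. Phys. \textbf{21} (1991), 123--131.

\bibitem[O]{O} S.~Ovsienko, \emph{Finiteness statements for Gelfand-Zetlin modules}, Third
International Algebraic Conference in Ukraine, Inst. Mat., Kiev, 2002, 323--338.

\bibitem[PS]{PS} I.~Penkov and V.~Serganova, \emph{Representations of classical Lie superalgebras
of type I}, Indag. Math. (N.S.) \textbf{3} (1992), 419--466.

\bibitem[Se]{Se} A.~Sergeev, \emph{The invariant polynomials on simple Lie superalgebras},
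Represent. Theory \textbf{3} (1999), 250--280.

\bibitem[Sh]{Sh} T.~Shibata, \emph{Typical representations of admissible type I algebraic
supergroups}, arXiv:2610.23055.

\bibitem[Z]{Z} L.~Zhao, \emph{Typical blocks of Lie superalgebras in prime characteristic},
arXiv:0905.1760.

\end{thebibliography}

\end{document}
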